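\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{ucpthm}}
\newtheorem*{thmB}{Theorem \ref{popathm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{question}{Question}

\newcommand{\U}{\mathcal{U}}
\newcommand{\HOM}{\mathbb{H}\mathrm{om}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Separated microstates and amenability]{Separated microstates and amenability for tracial von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Atkinson and Kunnawalkam Elayavalli proved that a separable Connes embeddable tracial von Neumann algebra is amenable if and only if all of its embeddings into an ultraproduct of II$_1$-factors are ucp-conjugate, and if and only if these embeddings form a separable space modulo unitary equivalence. We give one short proof of both statements. For a non-amenable algebra it produces a continuum of embeddings that stay a fixed distance apart under ucp-conjugation. The tools are the adjoint of a trace-preserving ucp map and the Cauchy--Schwarz inequality.
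\end{abstract}

\maketitle

By Connes's theorem \cite{connes}, a separable amenable tracial von Neumann algebra $N$ is hyperfinite. Up to unitary conjugacy it therefore has only one embedding into the ultrapower $R^\U$ of the hyperfinite II$_1$-factor. Converses to this fact require that $N$ embed into $R^\U$ in the first place, in which case we say that $N$ \emph{satisfies CEP}, after the Connes Embedding Problem. Jung \cite{jung} proved the converse for finitely generated $N$ satisfying CEP. Atkinson and Kunnawalkam Elayavalli then removed finite generation, allowed any ultraproduct of II$_1$-factors as codomain, and replaced unitaries by sequences of subtracial unital completely positive (ucp) maps; see Definition \ref{conj}. Their result \cite[Theorem 3.7 and Corollary 3.8]{AKE} reads as follows.

\begin{thmA}
Let $(N,\tau)$ be a separable tracial von Neumann algebra satisfying CEP, and let $M=\prod_{k\to\U}M_k$ be an ultraproduct of II$_1$-factors. Then $N$ is amenable if and only if any two embeddings $N\to M$ are ucp-conjugate, if and only if any two are unitarily conjugate.
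\end{thmA}

The same paper addresses a question raised by Popa.

\begin{question}[{\cite[\S2.3]{popa}}]
Must a separable non-amenable subalgebra of an ultraproduct II$_1$-factor have many non-conjugate copies in that factor?
\end{question}

\noindent Write $\HOM(N,M)$ for the space of embeddings modulo unitary equivalence. Ozawa \cite[Appendix]{brown} had shown that $\HOM(N,R^\U)$ is non-separable when $N$ is a non-amenable II$_1$-factor satisfying CEP. The general statement is from \cite[Theorem 4.6]{AKE}.

\begin{thmB}
For $N$ and $M$ as above, $\HOM(N,M)$ is separable if and only if $N$ is amenable.
\end{thmB}

These theorems have different proofs in \cite{AKE}. The first passes through a property of microstate spaces called complete tubularity, and then through an injectivity criterion of Kishimoto, proved by Stinespring dilation and averaging over unitary groups. The second is deduced from Ozawa's theorem by embedding $\HOM(N,R^\U)$ topologically into $\HOM(N,M)$, using Haagerup's theorem on $\delta$-related unitaries \cite{haagerup} and a lemma from \cite{atkinson}. Recent papers such as \cite{MWY,peterson} quote the results of \cite{AKE}, and we know of no shorter proof in the literature.

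The proof below neither uses nor reproves any of those intermediate results. We attach to $N$ a number $\kappa\le1$, which measures how much of the $2$-norm of its unitaries can survive a trace-preserving ucp map into a matrix algebra. Taking an adjoint shows that $\kappa<1$ if $N$ is not amenable (Lemma \ref{gap}). Taking another shows that $N$ has a sequence of microstates whose mutual correlations, through any such maps, are asymptotically at most $\kappa$ (Lemma \ref{micro}). Running through this sequence at different speeds gives a continuum of embeddings at mutual distance at least $1-\kappa$ (Proposition \ref{family}). Both theorems follow at once.

\subsection*{Credits}
Holding one microstate fixed while a second runs along the ultrafilter is Jung's idea \cite[Lemma 2.8]{jung}, and it is carried out for ucp maps in \cite[Lemma 3.6]{AKE}. Lemma \ref{gap} extends \cite[Lemma 2.6]{jung} from conditional expectations to trace-preserving ucp maps, and is in substance the trace-preserving case of Kishimoto's criterion \cite[Proposition 1.4]{AKE}. Adjoints of such maps are classical \cite{AC}. We claim no novelty for the plan of deriving non-separability from a sequence of mutually distant microstates, which as we recall it is also Ozawa's. What we add is the observation that adjoints reduce both theorems, for every codomain, to the single estimate \eqref{key}. Results of \cite{AKE} and \cite{jung} are numbered as in the arXiv versions.

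\section{Preliminaries}

Everything in this section is standard. A tracial von Neumann algebra carries a fixed faithful normal tracial state, always denoted by $\tau$. It is \emph{separable} if its predual is. An \emph{embedding} is a unital trace-preserving $*$-homomorphism. Throughout, $N$ is a separable tracial von Neumann algebra, $\U$ is a free ultrafilter on $\mathbb N$, and $M=\prod_{k\to\U}M_k$, where the $M_k$ are arbitrary II$_1$-factors.

\subsection{Amenability}
The algebra $N$ is \emph{semidiscrete} if $\mathrm{id}_N$ is a point-ultraweak limit of compositions of ucp maps $N\to\mathbb M_d\to N$. It is \emph{hyperfinite} if it is generated by an increasing sequence of finite-dimensional subalgebras. As in \cite{AKE}, we use the fact that each of these properties is equivalent to amenability \cite{connes}. The deep part of this fact, hyperfiniteness of amenable algebras, enters only in Lemma \ref{unique}, which is the well-known direction of the theorems.

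\subsection{Markov maps}
A \emph{Markov map} is a trace-preserving ucp map $\varphi:A\to B$ between tracial von Neumann algebras. These are exactly the subtracial ucp maps: if $\tau\circ\varphi\le\tau$, then $\tau-\tau\circ\varphi$ is a positive functional vanishing at $1$, so it is zero. The Schwarz inequality gives $\|\varphi(a)\|_2\le\|a\|_2$.

The $L^2$-adjoint $\varphi^*$ is a Markov map from $B$ to $A$. Indeed, for $b\in B_+$ the functional $a\mapsto\tau(b\varphi(a))$ lies between $0$ and $\|b\|\tau$, so its density $\varphi^*(b)$ belongs to $A_+$. The same argument applied to $\mathrm{id}_{\mathbb M_d}\otimes\varphi$ gives complete positivity. Finally, taking adjoints exchanges the properties of being unital and of preserving the trace. The adjoint of an inclusion $A\subset B$ is the conditional expectation $\mathbb E_A$.

\subsection{Tuples and ultraproducts}
A \emph{tuple} is a bounded sequence $\bx=(x_j)_{j\ge1}$ in a tracial von Neumann algebra. Maps act on tuples entry by entry, and we put
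\[
\ip{\bx}{\by}=\sum_{j\ge1}2^{-j}\tau(y_j^*x_j),\qquad \|\bx\|_2=\ip{\bx}{\bx}^{1/2}.
\]
Thus a tuple of unitaries is a unit vector, Markov maps are contractions, and $\ip{\varphi(\bx)}{\by}=\ip{\bx}{\varphi^*(\by)}$. If $\bx_k,\by_k$ are tuples of contractions in $M_k$, then
\[
\ip{(\bx_k)_\U}{(\by_k)_\U}=\lim_{k\to\U}\ip{\bx_k}{\by_k},
\]
because the tails of the series are uniformly small. Unitaries in $M$ lift to sequences of unitaries. Markov maps $\varphi_k:M_k\to M_k$ induce a Markov map $(\varphi_k)_\U$ on $M$.

Fix once and for all a tuple $\bu=(u_j)$ of unitaries which is $\|\cdot\|_2$-dense in the unitary group of $N$. By uniqueness of the GNS representation, any tuple of unitaries in $M$ with the same $*$-moments as $\bu$ equals $\pi(\bu)$ for a unique embedding $\pi:N\to M$. For embeddings $\pi,\rho:N\to M$ let
\[
d(\pi,\rho)=\inf\big\{\|w\pi(\bu)w^*-\rho(\bu)\|_2 : w\in M\text{ unitary}\big\}.
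\]
The next lemma shows that $d$ is a metric on $\HOM(N,M)$. It induces the topology used in \cite{AKE,brown}, that of pointwise $\|\cdot\|_2$-convergence of suitable representatives.

\begin{lem}\label{unique}
The infimum defining $d(\pi,\rho)$ is attained. If $N$ is amenable it is zero, so $\pi$ and $\rho$ are unitarily conjugate.
\end{lem}

\begin{proof}
Lift $\pi(\bu)$ and $\rho(\bu)$ to tuples of unitaries $\bx_k$ and $\by_k$. Choose a unitary $w_k\in M_k$ minimizing $\|w_k\bx_kw_k^*-\by_k\|_2$ to within $1/k$. Since every unitary of $M$ lifts, $(w_k)_\U$ attains the infimum.

If $D\subset N$ is a finite-dimensional unital subalgebra, then $\pi|_D$ and $\rho|_D$ are unitarily conjugate, since projections of equal trace in the factor $M$ are equivalent. Hence $d(\pi,\rho)\le2\|\bu-\mathbb E_D(\bu)\|_2$. This can be made arbitrarily small if $N$ is hyperfinite.
\end{proof}

\section{Conjugation by ucp maps}

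\begin{dfn}[{\cite[Definition 3.1]{AKE}}]\label{conj}
Embeddings $\pi,\rho:N\to M$ are \emph{ucp-conjugate} if $\rho=(\varphi_k)_\U\circ\pi$ for some subtracial ucp maps, that is, Markov maps, $\varphi_k:M_k\to M_k$.
\end{dfn}

\noindent Unitarily conjugate embeddings are ucp-conjugate, since $\mathrm{Ad}\,(w_k)_\U=(\mathrm{Ad}\,w_k)_\U$. The obstruction to ucp-conjugacy will be the number
\[
\kappa=\sup\big\{\|\psi(\bu)\|_2 : d\in\mathbb N,\ \psi:N\to\mathbb M_d\text{ Markov}\big\}\le1 .
\]

\begin{lem}\label{gap}
If $\kappa=1$, then $N$ is semidiscrete.
\end{lem}

\begin{proof}
For a Markov map $\psi:N\to\mathbb M_d$, contractivity of $\psi^*$ gives
\[
\|\psi^*\psi(\bu)-\bu\|_2^2=\|\psi^*\psi(\bu)\|_2^2-2\|\psi(\bu)\|_2^2+1\le1-\|\psi(\bu)\|_2^2 .
\]
Choose such maps $\psi_i$ with $\|\psi_i(\bu)\|_2\to1$. The $\|\cdot\|_2$-contractions $\psi_i^*\psi_i$ converge to the identity on every $u_j$. By density and linearity they converge to it on every element of $N$. On bounded sets, $\|\cdot\|_2$-convergence implies ultraweak convergence.
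\end{proof}

\begin{lem}\label{micro}
Suppose that $N$ satisfies CEP. There are unital matrix subalgebras $A_n\subset R$ and tuples of unitaries $\ba_n$ in $A_n$ such that:
\begin{enumerate}
\item the $*$-moments of $\ba_n$ converge to those of $\bu$ as $n\to\infty$;
\item for $m\ne n$ and every Markov map $\varphi:A_m\to A_n$,
\[
|\ip{\varphi(\ba_m)}{\ba_n}|\le\kappa+\frac1{\max(m,n)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sigma:N\to R^\U$ be an embedding. We can write $\sigma(\bu)=(\bb_k)_\U$, where $\bb_k$ is a tuple of unitaries in a unital matrix subalgebra $B_k\subset R$. To do so, take unitary lifts, approximate the first $k$ entries of the $k$th lift to within $1/k$ by Kaplansky's density theorem, and replace the other entries by $1$. Put
\[
c(l,k)=\max\big\{|\ip{\varphi(\bb_l)}{\bb_k}| : \varphi:B_l\to B_k\text{ Markov}\big\}.
\]
The maximum exists by compactness, and $c(l,k)=c(k,l)$ by taking adjoints.

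Fix $l$, and let $\varphi_k:B_l\to B_k$ attain $c(l,k)$. Then $\Phi(x)=(\varphi_k(x))_\U$ defines a Markov map $B_l\to R^\U$. So $\Phi^*\sigma$ is a Markov map from $N$ to the matrix algebra $B_l$, and Cauchy--Schwarz gives
\begin{equation}\label{key}
\lim_{k\to\U}c(l,k)=|\ip{\Phi(\bb_l)}{\sigma(\bu)}|=|\ip{\bb_l}{\Phi^*\sigma(\bu)}|\le\kappa .
\end{equation}

Enumerate the $*$-monomials in countably many variables. Given $k_1,\dots,k_{n-1}$, choose $k_n$ so that $c(k_m,k_n)\le\kappa+1/n$ for all $m<n$, and so that the first $n$ monomials have traces at $\bb_{k_n}$ within $1/n$ of their traces at $\bu$. This is possible because each of these finitely many conditions holds on a set in $\U$. Take $A_n=B_{k_n}$ and $\ba_n=\bb_{k_n}$.
\end{proof}

\begin{prop}\label{family}
Suppose that $N$ satisfies CEP. There are embeddings $\pi_t:N\to M$, $t\in(0,\infty)$, such that for all $s\ne t$ and all Markov maps $\varphi_k:M_k\to M_k$,
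\[
\|\pi_t(\bu)-(\varphi_k)_\U(\pi_s(\bu))\|_2\ge1-\kappa .
\]
\end{prop}

\begin{proof}
Fix a unital copy of $R$ in each $M_k$, so that every algebra $A_n$ of Lemma \ref{micro} lies in every $M_k$. By part (1) of that lemma, the formula
\[
\pi_t(\bu)=\big(\ba_{\lceil tk\rceil}\big)_{k\to\U}
\]
defines an embedding. Let $s\ne t$. For large $k$ the integers $m=\lceil sk\rceil$ and $n=\lceil tk\rceil$ are distinct. Part (2), applied to $\mathbb E_{A_n}\circ\varphi_k|_{A_m}$, then gives
\[
|\ip{\varphi_k(\ba_m)}{\ba_n}|=|\ip{\mathbb E_{A_n}\varphi_k(\ba_m)}{\ba_n}|\le\kappa+\frac1{tk}.
\]
Letting $k\to\U$, we get $|\ip{(\varphi_k)_\U(\pi_s(\bu))}{\pi_t(\bu)}|\le\kappa$. Since $\pi_t(\bu)$ is a unit vector, pairing the difference $\pi_t(\bu)-(\varphi_k)_\U(\pi_s(\bu))$ with it proves the claim.
\end{proof}

\begin{thm}\label{ucpthm}
Suppose that $N$ satisfies CEP. The following are equivalent.
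\begin{enumerate}
\item $N$ is amenable.
\item Any two embeddings $N\to M$ are unitarily conjugate.
\item Any two embeddings $N\to M$ are ucp-conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{unique} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) was noted after Definition \ref{conj}. If (3) holds, then Proposition \ref{family} forces $\kappa=1$, and $N$ is amenable by Lemma \ref{gap}.
\end{proof}

\section{Popa's cardinality question}

\begin{thm}\label{popathm}
Suppose that $N$ satisfies CEP. Then $\HOM(N,M)$ is separable if and only if $N$ is amenable.
\end{thm}

\begin{proof}
If $N$ is amenable, the space is a point by Lemma \ref{unique}. Otherwise $\kappa<1$ by Lemma \ref{gap}. Taking the $\varphi_k$ in Proposition \ref{family} to be inner automorphisms gives $d(\pi_s,\pi_t)\ge1-\kappa$ for all $s\ne t$. A separable metric space has no uncountable uniformly separated subset.
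\end{proof}

\section{Concluding remarks}

For non-amenable $N$, Proposition \ref{family} says more than the two theorems. It gives a continuum of embeddings no two of which are even approximately ucp-conjugate, with a separation constant independent of $M$.

The paper \cite{AKE} also contains a separate characterization of amenability by \emph{self-tracial stability}. This is the property that every unital $*$-homomorphism $N\to N^\U$ has the form $x\mapsto(\pi_k(x))_\U$ for unital $*$-endomorphisms $\pi_k$ of $N$. The argument in \cite[\S2]{AKE} is already brief, and we do not revisit it for general $N$. For factors the statement follows from Theorem \ref{ucpthm}, by the observation in \cite[Proposition 3.2]{AKE}.

\begin{cor}
A separable II$_1$-factor $N$ satisfying CEP is self-tracially stable if and only if it is amenable.
\end{cor}

\begin{proof}
By uniqueness of the trace on $N$, all the $*$-homomorphisms in question are embeddings. If $\pi,\rho:N\to N^\U$ lift to $(\pi_k)$ and $(\rho_k)$, then $\rho=(\rho_k\pi_k^*)_\U\circ\pi$, because $\pi_k^*\pi_k=\mathrm{id}_N$. So stability implies amenability by Theorem \ref{ucpthm}. Conversely, if $N$ is amenable, then every embedding $N\to N^\U$ is unitarily conjugate to the diagonal one, and so lifts to inner automorphisms.
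\end{proof}

\end{document}
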